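\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Fil}{\operatorname{fil}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\adiv}{{\rm adiv}}
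\newcommand{\nis}{{\rm nis}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\et}{{\text{\'et}}}

\begin{document}
\title[Reciprocity with modulus]{A short proof of reciprocity for the
Kato-Saito idele class group with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Gupta and Krishna showed that the Kato-Saito reciprocity map of a proper normal
variety over a finite field descends to each fixed modulus. We give a short
proof of their theorem. Cup product with a character of bounded ramification
maps the relative Milnor $K$-sheaf to Kato's complex, and the reciprocity map
is obtained by taking cohomology. The one local fact that this requires follows
from the definition of the Abbes-Saito filtration by a change of uniformizer.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

\subsection{Background}
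Let $X$ be an integral normal scheme of dimension $d \ge 1$, proper over a
finite field, and let $U \subset X$ be a regular dense open subscheme. Kato and
Saito \cite{KS} describe the abelian coverings of $U$ by means of a reciprocity
map
\[
\rho \colon C(U) = \varprojlim_D H^d_\nis(X, \sK^M_{d,(X,D)})
\longrightarrow \pi_1^\ab(U),
\]
where $D$ ranges over the closed subschemes with support $X \setminus U$. For
$d = 1$, the term indexed by $D$ is a ray class group, and it governs the
coverings of conductor at most $D$.

To extend this to all dimensions, Gupta and Krishna \cite{GK} introduced a
quotient $\pi_1^\adiv(X,D)$ of $\pi_1^\ab(U)$. It classifies the abelian
coverings whose ramification at the generic points of $D$ is bounded by $D$, in
the sense of Abbes and Saito \cite{AS}. They proved that $\rho$ is a limit of
maps with values in these quotients. This is the starting point of their proof
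of Bloch's formula with modulus \cite{GK2}.

\subsection{Main result}
We give a new proof of the following theorem, which contains
\cite[Theorem~1.1]{GK}. The class $[x]$ of a regular closed point is recalled
in \S~\ref{sec:Complex}.

\begin{thm}\label{thm:Main}
Let $X$ be an integral normal scheme of dimension $d \ge 1$, proper over a
finite field. Let $D \subset X$ be a closed subscheme of pure codimension one,
and put $U = X \setminus D$.
\begin{enumerate}
\item There is a continuous homomorphism with dense image
\[
\rho_{X|D} \colon H^d_\nis(X, \sK^M_{d,(X,D)}) \longrightarrow \pi_1^\adiv(X,D)
\]
such that $\rho_{X|D}([x]) = \Frob_x$ for every regular closed point $x \in U$.
\item These maps are compatible as $D$ varies with fixed support. If $U$ is
regular, their limit is $\rho \colon C(U) \to \pi_1^\ab(U)$.
\end{enumerate}
\end{thm}

The same method gives the variant \cite[Theorem~8.1]{GK} for the idele class
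group of Kerz; see Theorem~\ref{thm:Kerz}.

\begin{remk}
In \cite[\S~1.1]{GK}, the group $C(U)$ and the map $\rho$ are introduced for
projective $X$, but the statement of \cite[Theorem~1.1]{GK} asks only that $X$
be of finite type. Properness cannot be omitted. For $X = \mathbb A^1_k$ and
$D = \{0\}$, the source of $\rho_{X|D}$ is zero, because
$k[t]^\times \to k^\times$ is onto and ${\rm Pic}(X) = 0$. The target, however,
surjects onto ${\rm Gal}(\overline k/k)$.
\end{remk}

The proof has two steps. Let $\chi$ be a character of $\pi_1^\adiv(X,D)$.
Globally, the symbol $\alpha \mapsto \{\alpha,\chi\}$ maps $\sK^M_{d,(X,D)}$ to
the first term of Kato's complex. If the residues of these symbols vanish in
codimension one, it is a morphism of complexes, and it induces the desired
character of $H^d_\nis(X,\sK^M_{d,(X,D)})$.

Locally, we must then treat $\alpha = \{u_1,\dots,u_d\}$, where the $u_i$ are
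units of a complete discrete valuation ring and $u_1 \equiv 1 \bmod \pi^n$. We
may assume that the ring is $F[[\pi]]$ with $u_2,\dots,u_d \in F$. The
substitution $\pi \mapsto u_1\pi$ is the identity modulo $\pi^{n+1}$, and
therefore fixes $\chi$. It preserves residues, and it changes
$\{\pi,u_2,\dots,u_d\}$ by $\alpha$. So $\{\alpha,\chi\}$ has residue zero.

\subsection{Comparison with earlier proofs}
The proof in \cite{GK} replaces the cohomology group by an idele class group,
using the comparison theorem of Kerz \cite{Kerz}. It builds the reciprocity map
from those of the higher local fields attached to Parshin chains. To control
the modulus, it passes from the Abbes-Saito filtration to Matsuda's Witt vector
filtration by a second comparison theorem (see \cite{Yatagawa}). It then
describes the latter filtration by symbols \cite[Theorem~6.3]{GK}, building on
the computations of Kato \cite{Kato-Swan} and Matsuda \cite{Matsuda}.

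R\"ulling and Saito \cite[\S~6]{RS} later constructed a reciprocity pairing for
projective $X$ and any reciprocity sheaf. Their proof uses push-forwards for a
cohomology with compact support, and again Parshin chains. To recover
Theorem~\ref{thm:Main} from it, one must identify their motivic conductor with
Matsuda's \cite{RS0}, and Matsuda's with that of Abbes and Saito. Both works
prove much besides Theorem~\ref{thm:Main}, and we do not reprove those further
results.

Our proof of Theorem~\ref{thm:Main} uses no Parshin chains, no higher local
class field theory, no comparison of filtrations and no computation with Witt
vectors. No result of \cite{GK} or \cite{RS} is used. Apart from elementary and
classical facts, the construction of $\rho_{X|D}$ has two inputs. One is the
definition of the Abbes-Saito filtration, with its first properties. The other
is Kato's complex \cite{Kato-Hasse}, which involves no modulus and takes the
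place of the reciprocity law that \cite{GK} quotes from \cite[\S~3.7.4]{KS}.
The construction does not presuppose the existence of $\rho$.

Two ideas in the local step have close precedents. Lemma~\ref{lem:Rigid} is an
easy instance of Deligne's principle \cite{Deligne} that extensions with
bounded ramification depend only on a truncation of the valuation ring; see
\cite{HT} and \cite{Hattori} for imperfect residue fields. Substitutions
$t \mapsto t + at^n$ are used by R\"ulling and Saito \cite[\S~3]{RS} for their
weak Brylinski-Kato formula, which serves the same purpose as our
Proposition~\ref{prop:Local}. Their invariance statement rests on the theory of
modulus sheaves with transfers. Here it is read off from the affinoids that
define the filtration.

\subsection{Organization of the paper}
We recall Kato's complex in \S~\ref{sec:Kato} and prove the local statement in
\S~\ref{sec:Ram}. The group $\pi_1^\adiv(X,D)$ is described in
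\S~\ref{sec:Pi}. The theorem and its idelic variant are proved in
\S~\ref{sec:Rec}.

\subsection{Notation}
Throughout, $X$, $D$, $U$ and $d$ are as in Theorem~\ref{thm:Main}, and all
fields have characteristic $p > 0$. \'Etale $X$-schemes are taken of finite
type. We write $V^{(j)}$ for the set of points of codimension $j$ of a scheme
$V$. The ring of integers of a discrete valuation field $K$ is $\sO_K$, and
its maximal ideal is $\fm_K$. We write $\overline K$ for a separable closure
and $G_K$ for the absolute Galois group.

For an ideal $I$ of a local ring $A$, let $K^M_d(A,I)$ be the kernel of
$K^M_d(A) \to K^M_d(A/I)$. It is generated by the symbols of units having an
entry in $1+I$ \cite[Lemma~1.3.1]{KS}. The Nisnevich sheaf $\sK^M_{d,(X,D)}$ is
the kernel of $\sK^M_{d,X} \to \sK^M_{d,D}$. Its cohomology groups carry the
discrete topology.

For a field $E$, put $H^{q+1}(E) = H^{q+1}_\et(E,\Q/\Z(q))$, where as usual
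$\Z/p^r(q) = W_r\Omega^q_{\log}[-q]$. Thus $H^1(E)$ is the character group of
$G_E$ and $H^2(E)$ is the Brauer group. The Galois symbol and the cup product
give a pairing
\[
K^M_q(E) \times H^1(E) \to H^{q+1}(E), \qquad
(\alpha,\chi) \mapsto \{\alpha,\chi\}.
\]
Finally, $H^1(U)$ denotes the group of continuous characters
$\pi_1^\ab(U) \to \Q/\Z$.

\section{The Kato complex}\label{sec:Kato}
This section recalls standard material from \cite[\S~1]{Kato-Hasse}. A detailed
account of the definitions is in \cite[\S\S~0.1, 0.6]{JSS}.

\subsection{Residue maps}
Let $K$ be a discrete valuation field whose residue field $F$ satisfies
$[F:F^p] \le p^{q-1}$, where $q \ge 1$. Kato defines a residue map
\[
\partial \colon H^{q+1}(K) \to H^q(F).
\]
We also write $\partial$ for the tame symbol $K^M_q(K) \to K^M_{q-1}(F)$. The
following properties are immediate from the definition.
\begin{enumerate}
\item[(R1)] The residue map factors through that of the completion of $K$. It
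is functorial for isomorphisms of discrete valuation fields and for unramified
extensions.
\item[(R2)] If $\chi \in H^1(K)$ is unramified, with reduction
$\overline\chi \in H^1(F)$, then
$\partial\{\alpha,\chi\} = \{\partial\alpha,\overline\chi\}$ for all
$\alpha \in K^M_q(K)$.
\end{enumerate}
We normalize the sign of $\partial$ by (R2).

\subsection{The complex of Nisnevich sheaves}\label{sec:Complex}
For $V$ \'etale over $X$ and $0 \le j \le d$, put
\[
\sC^j(V) = \bigoplus_{y \in V^{(j)}} H^{d-j+1}(k(y)), \qquad
\sG^j(V) = \bigoplus_{y \in V^{(j)}} K^M_{d-j}(k(y)).
\]
The $(y,x)$-component of $\partial \colon \sC^j(V) \to \sC^{j+1}(V)$ is
$\sum_{x'} {\rm Cor}_{k(x')/k(x)} \circ \partial_{x'}$, where $x'$ ranges over
the points above $x$ in the normalization of $\overline{\{y\}}$. By
\cite[Proposition~1.7]{Kato-Hasse}, $\sC^\bullet(V)$ is a complex. Tame symbols
and norms define the Gersten complex $\sG^\bullet(V)$ in the same way
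\cite{Kato-Chow}. Normalization, residues, corestrictions and norms commute
with \'etale base change. Hence $\sC^\bullet$ and $\sG^\bullet$ are complexes
of Nisnevich sheaves on $X$.

Each term of these complexes is a direct sum of sheaves $i_{y*}\sF_y$, where
$i_y \colon \Spec k(y) \to X$ is the inclusion of a point. Fields have no
higher Nisnevich cohomology, and cohomology commutes with direct sums. So these
terms are acyclic on every \'etale $X$-scheme. For Nisnevich hypercohomology,
and for a closed point $x \in X$, it follows that
\begin{gather}
\bH^d(X,\sC^\bullet) = \coker\bigl(\sC^{d-1}(X) \to \sC^d(X)\bigr),
\label{eqn:Top}\\
\bH^d_x(X,\sC^\bullet) = H^1(k(x)), \qquad \bH^d_x(X,\sG^\bullet) = \Z.
\label{eqn:Support}
\end{gather}

If $x \in U$ is a regular closed point, the augmentation
$\sK^M_{d,X} \to \sG^\bullet$ induces an isomorphism
$H^d_x(X,\sK^M_{d,(X,D)}) \cong \Z$ \cite[Theorem~2]{Kato-Chow}. The class
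$[x] \in H^d_\nis(X,\sK^M_{d,(X,D)})$ is the image of $1$ on forgetting the
support.

\subsection{The trace map}
Define $\tr \colon \sC^d(X) \to \Q/\Z$ by
$\tr((\psi_x)_x) = \sum_x \psi_x(\Frob_x)$.

\begin{lem}\label{lem:Trace}
We have $\tr \circ\, \partial = 0$. Hence $\tr$ induces a homomorphism
$\bH^d(X,\sC^\bullet) \to \Q/\Z$.
\end{lem}
\begin{proof}
Let $y \in X^{(d-1)}$ and $b \in H^2(k(y))$. As $X$ is proper, the closed
points $x'$ of the normalization of $\overline{\{y\}}$ are all the places of
the global field $k(y)$. Up to a universal sign,
$(\partial_{x'}b)(\Frob_{x'})$ is the local invariant of the Brauer class $b$
at $x'$. For finite fields, corestriction preserves the value of a character at
Frobenius. So $\pm\tr(\partial b)$ is the sum of the local invariants of $b$,
which is zero. The second assertion follows from \eqref{eqn:Top}.
\end{proof}

\section{Ramification and residues}\label{sec:Ram}
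In this section, $K$ is a complete discrete valuation field with residue field
$F$ and normalized valuation $v$.

\subsection{The Abbes-Saito filtration}
Let $L/K$ be a finite separable extension. Choose generators $z_1,\dots,z_r$ of
the $\sO_K$-algebra $\sO_L$, and let $I \subset \sO_K[Z_1,\dots,Z_r]$ be their
ideal of relations. For a rational number $a > 0$, consider the affinoid
subdomain
\[
T^a(I) = \{\, t \mid v(f(t)) \ge a \text{ for all } f \in I \,\}
\]
of the closed unit polydisc over $K$. Let $\pi_0(T^a(I))$ be its set of
geometric connected components. Sending $\tau$ to the component of
$(\tau z_1,\dots,\tau z_r)$ defines a $G_K$-equivariant map
\begin{equation}\label{eqn:AS}
\Hom_K(L,\overline K) \longrightarrow \pi_0(T^a(I)).
\end{equation}
The non-logarithmic filtration of \cite{AS} is the decreasing family of closed
normal subgroups $G^a_K \subset G_K$ defined by the first of the following
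properties \cite[Theorem~3.3, Remark~3.5, Proposition~3.7]{AS}.
\begin{enumerate}
\item[(A1)] For every $L$ and every choice of generators, the map
\eqref{eqn:AS} is surjective and its fibers are the $G_K^a$-orbits.
\item[(A2)] We have $\bigcap_a G_K^a = \{1\}$.
\item[(A3)] If $K'/K$ is finite and unramified, then $G^a_{K'} = G^a_K$.
\end{enumerate}

\begin{lem}\label{lem:Rigid}
Let $a \ge 1$ be an integer, and let $\sigma$ be an automorphism of $\sO_K$
which is the identity modulo $\fm_K^a$. If $\chi \in H^1(K)$ vanishes on
$G_K^a$, then $\sigma_*\chi = \chi$.
\end{lem}
\begin{proof}
Let $\Gamma \subset \Q/\Z$ be the image of $\chi$. Then $\chi$ is the class of
a $\Gamma$-torsor $\Spec L$ with $L$ a field, and $\sigma_*\chi$ is the class
of $\Spec L'$, where $L' = L \otimes_{K,\sigma} K$. Choose a finite
$\Gamma$-stable set of generators $z_1,\dots,z_r$ of $\sO_L$, with ideal of
relations $I$. The elements $z_i \otimes 1$ generate $\sO_{L'}$. Their ideal of
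relations is $\sigma(I)$, where $\sigma$ acts on coefficients.

For $f \in I$, the polynomial $\sigma(f) - f$ has coefficients in $\fm_K^a$.
Hence $T^a(\sigma(I)) = T^a(I)$. The group $\Gamma$ acts on this affinoid by
permuting the coordinates, and (A1) gives two surjections
\[
\Hom_K(L,\overline K) \longrightarrow \pi_0(T^a(I)) \longleftarrow
\Hom_K(L',\overline K)
\]
which commute with both $G_K$ and $\Gamma$. The left one is bijective because
$\chi(G_K^a) = 0$. Since $[L':K] = [L:K]$, so is the right one. The two torsors
are therefore isomorphic.
\end{proof}

\subsection{Vanishing of residues}
The next result is the only place where the size of the modulus matters.

\begin{prop}\label{prop:Local}
Assume that $[F:F^p] = p^{d-1}$. Let $n \ge 1$, and let $\chi \in H^1(K)$
vanish on $G_K^{n+1}$. Then $\partial\{\alpha,\chi\} = 0$ in $H^d(F)$ for every
$\alpha \in K^M_d(\sO_K,\fm_K^n)$.
\end{prop}
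\begin{proof}
Only the image of $\alpha$ in $K^M_d(K)$ matters. We may thus assume that
$\alpha = \{u_1,\dots,u_d\}$ with $u_1 \in 1+\fm_K^n$ and
$u_2,\dots,u_d \in \sO_K^\times$.

We may further assume that $\dlog\overline u_2,\dots,\dlog\overline u_d$ form a
basis of $\Omega^1_F$. Indeed, this vector space has dimension $d-1$ and is
spanned by logarithmic differentials. Proceed by induction on $i = 2,\dots,d$,
and let $W \subsetneq \Omega^1_F$ be the span of the $\dlog\overline u_j$ with
$2 \le j < i$. If $\dlog\overline u_i \in W$, choose a unit $w$ with
$\dlog\overline w \notin W$. Then $\dlog(\overline u_i\overline w) \notin W$ as
well, and $\alpha$ is the difference of the two symbols obtained by replacing
$u_i$ with $u_iw$ and with $w$.

Now $\overline u_2,\dots,\overline u_d$ is a $p$-basis of $F$. By Cohen's
structure theorem, any lift of a $p$-basis lies in a coefficient field
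\cite[Theorem~7.8]{Eisenbud}. So we can write $\sO_K = F[[\pi]]$ with
$u_2,\dots,u_d \in F$. Let $\sigma$ be the continuous $F$-automorphism of
$\sO_K$ given by
\[
\sigma(\pi) = u_1\pi .
\]
It is the identity modulo $\fm_K^{n+1}$, so $\sigma_*\chi = \chi$ by
Lemma~\ref{lem:Rigid}. For $\beta = \{\pi,u_2,\dots,u_d\}$ we have
$\sigma_*\beta = \beta + \alpha$. Therefore
\[
\{\alpha,\chi\} = \sigma_*\{\beta,\chi\} - \{\beta,\chi\}.
\]
Since $\sigma$ induces the identity on the residue field, (R1) gives
$\partial \circ \sigma_* = \partial$. Hence $\partial\{\alpha,\chi\} = 0$.
\end{proof}

\section{The fundamental group with modulus}\label{sec:Pi}
For a generic point $\lambda$ of $D$, let $n_\lambda \ge 1$ be the multiplicity
of $D$ at $\lambda$. Let $K_\lambda$ be the fraction field of the completion of
$\sO_{X,\lambda}$; the henselization would give the same Galois group.
Following \cite[\S~6.1]{GK}, we shift the numbering and put
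$G_K^{(n)} = G_K^{n+1}$.

A finite \'etale covering of $U$ has ramification bounded by $D$ if each
$G^{(n_\lambda)}_{K_\lambda}$ acts trivially on its geometric fiber. The group
$\pi_1^\adiv(X,D)$ is the abelianized fundamental group of the category of such
coverings \cite[Definitions~7.2, 7.5]{GK}. In other words, it is the quotient
of $\pi_1^\ab(U)$ by the closed subgroup generated by the images of the
$G^{(n_\lambda)}_{K_\lambda}$. Its character group is therefore
\[
\Fil_D H^1(U) = \{\chi \in H^1(U) \mid
\chi(G^{n_\lambda+1}_{K_\lambda}) = 0 \text{ for all } \lambda\}.
\]
By (A2) and compactness, each $\chi \in H^1(U)$ lies in $\Fil_D H^1(U)$ once
the $n_\lambda$ are large. Pontryagin duality now gives
\begin{equation}\label{eqn:Dual}
\pi_1^\adiv(X,D) = \Hom(\Fil_D H^1(U),\Q/\Z), \qquad
\pi_1^\ab(U) = \varprojlim_D \pi_1^\adiv(X,D).
\end{equation}

\begin{remk}
In \cite[\S~6.1]{GK}, the group $G_K^{(1)}$ is also described as the wild
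inertia group. This suggests reading $G_K^{(n)}$ as
$G_K^{n+} = \overline{\bigcup_{a>n}G_K^a}$. Since $G_K^{n+1} \subset G_K^{n+}$,
that reading replaces $\pi_1^\adiv(X,D)$ by a quotient and leaves the limit over
$D$ unchanged. Our proof thus covers both readings.
\end{remk}

\section{The reciprocity map with modulus}\label{sec:Rec}

\subsection{Construction of the map}
Let $\chi \in \Fil_D H^1(U)$. Restricting sections to generic points and
pairing with $\chi$ defines a map of Nisnevich sheaves
\[
\phi_\chi \colon \sK^M_{d,(X,D)} \to \sC^0, \qquad
\alpha \mapsto \{\alpha,\chi\}.
\]

\begin{lem}\label{lem:Chain}
We have $\partial \circ \phi_\chi = 0$. Thus $\phi_\chi$ is a morphism of
complexes $\sK^M_{d,(X,D)} \to \sC^\bullet$.
\end{lem}
\begin{proof}
Let $\alpha$ be a section over an \'etale $X$-scheme $V$, and let
$y \in V^{(1)}$. As $V$ is normal, $\sO_{V,y}$ is a discrete valuation ring.
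Let $K$ be the fraction field of its completion. By (R1), the $y$-component of
$\partial\phi_\chi(\alpha)$ is the residue of $\{\alpha,\chi\} \in H^{d+1}(K)$.

If $y$ lies over $U$, then $\chi$ is unramified on $K$ and $\alpha$ comes from
$K^M_d(\sO_K)$. The residue vanishes by (R2). Otherwise $y$ lies over a generic
point $\lambda$ of $D$, and $K/K_\lambda$ is finite and unramified. Then
$\alpha$ comes from $K^M_d(\sO_K,\fm_K^{n_\lambda})$, and $\chi$ vanishes on
$G_K^{n_\lambda+1}$ by (A3). The field $k(y)$ is finitely generated of
transcendence degree $d-1$ over a finite field, so $[k(y):k(y)^p] = p^{d-1}$.
The residue vanishes by Proposition~\ref{prop:Local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(1)]
By Lemmas~\ref{lem:Chain} and \ref{lem:Trace}, each $\chi \in \Fil_D H^1(U)$
gives a homomorphism
\[
\langle -,\chi\rangle \colon H^d_\nis(X,\sK^M_{d,(X,D)})
\xrightarrow{\ \phi_\chi\ } \bH^d(X,\sC^\bullet) \xrightarrow{\ \tr\ } \Q/\Z,
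\]
and this is additive in $\chi$. By \eqref{eqn:Dual}, the formula
$\chi(\rho_{X|D}(c)) = \langle c,\chi\rangle$ defines a homomorphism
$\rho_{X|D}$ to $\pi_1^\adiv(X,D)$. It is continuous because its source is
discrete.

On an \'etale $U$-scheme, we can restrict $\chi$ to every point. Pairing with
these restrictions defines $\sG^\bullet|_U \to \sC^\bullet|_U$, which is a
morphism of complexes by (R2) and the projection formula. The map
$\phi_\chi|_U$ is its composite with the augmentation. Let $x \in U$ be a
regular closed point. By excision and \eqref{eqn:Support}, the map induced by
$\phi_\chi$ on cohomology with support in $x$ is
\[
\Z \to H^1(k(x)), \qquad 1 \mapsto \chi|_x.
\]
Hence $\langle [x],\chi\rangle = \chi(\Frob_x)$ for all $\chi$, that is,
$\rho_{X|D}([x]) = \Frob_x$.

By the Chebotarev-Lang theorem \cite[Theorem~7]{Serre}, the Frobenius elements
of closed points generate a dense subgroup of $\pi_1^\ab(U_\reg)$. This group
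surjects onto $\pi_1^\ab(U)$ because $U$ is normal. So $\rho_{X|D}$ has dense
image.
\end{proof}

\subsection{Agreement with the Kato-Saito reciprocity map}
When $U$ is regular, the map $\rho$ is determined by the following two facts.
\begin{enumerate}
\item[(KS1)] For each $\chi \in H^1(U)$ and all sufficiently large $D$, the map
$\chi \circ \rho$ is induced by a character of $H^d_\nis(X,\sK^M_{d,(X,D)})$
sending $[x]$ to $\chi(\Frob_x)$ for every closed point $x \in U$
\cite[\S~3.7, Proposition~3.8]{KS}.
\item[(KS2)] These classes $[x]$ generate $H^d_\nis(X,\sK^M_{d,(X,D)})$
\cite[Theorem~2.5]{KS}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(2)]
Let $D \subset D'$ have the same support, and let $\chi \in \Fil_D H^1(U)$. The
map $\phi_\chi$ for $D'$ is the restriction of the one for $D$. So the maps
$\rho_{X|D}$ are compatible, and by \eqref{eqn:Dual} they have a limit with
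values in $\pi_1^\ab(U)$.

Suppose that $U$ is regular. Given $\chi \in H^1(U)$, take $D$ so large that
(KS1) applies and $\chi \in \Fil_D H^1(U)$. The character in (KS1) agrees with
$\chi \circ \rho_{X|D}$ on every $[x]$, hence everywhere by (KS2). Thus
$\chi \circ \rho = \chi \circ \varprojlim \rho_{X|D}$ for all $\chi$, and
$\rho = \varprojlim \rho_{X|D}$.
\end{proof}

\subsection{The idele class group of Kerz}
The proof of Theorem~\ref{thm:Main} is complete. We end with the variant
\cite[Theorem~8.1]{GK}, where $U$ may be singular and the source is defined by
Parshin chains. We first recall the definitions from \cite{Kerz} and
\cite[\S\S~3, 5.4]{GK}.

A chain is a sequence $P = (p_0,\dots,p_s)$ of points of $X$ with
$p_{i-1} \in \overline{\{p_i\}}$. It is a Parshin chain if
$\dim\overline{\{p_i\}} = i$ for all $i$. Put $P' = (p_0,\dots,p_{s-1})$.
Starting from $X_\emptyset = X$, let $X_P$ be the disjoint union of the
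henselizations of $X_{P'}$ at its finitely many points over $p_s$. Let $k(P)$
be the product of the residue fields of these points. Milnor $K$-groups of
products are taken factor by factor.

The idele group is $I_{U/X} = \bigoplus_P K^M_s(k(P))$, summed over the Parshin
chains with $p_0,\dots,p_{s-1} \in D$ and $p_s \in U$. One imposes two kinds of
relations.
\begin{enumerate}
\item[(a)] Let $R = (p_0,\dots,p_{s-2})$ be a Parshin chain in $D$, empty if
$s = 1$. Let $Q = (R,p_s)$ be a chain with $p_s \in U$ of dimension $s$, and
let $\alpha \in K^M_s(k(Q))$. The relation is a sum over the Parshin chains
$P = (R,p_{s-1},p_s)$. Its term at $P$ is $\alpha \in K^M_s(k(P))$ if
$p_{s-1} \in D$, and $\partial\alpha \in K^M_{s-1}(k(P'))$ if $p_{s-1} \in U$.
\item[(b)] For each summand with $s = d$, one kills the image of
$K^M_d(\sO(X_{P'}),I_D)$, where $I_D$ is the ideal of $D$.
\end{enumerate}
The quotient by (a) is $C_{U/X}$, and the quotient by both is the discrete
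group $C(X,D)$.

For a Parshin chain $P$, each factor of $k(P)$ is an $s$-dimensional henselian
local field. Its invariant map is the iterated residue followed by evaluation
at Frobenius. Let $\inv_P \colon H^{s+1}(k(P)) \to \Q/\Z$ be the sum of these
maps. Invariant maps commute with corestriction \cite[\S~3]{Kato-Local}, so
for $s \ge 1$ we have
\begin{equation}\label{eqn:Inv}
\inv_P = \inv_{P'} \circ\, \partial .
\end{equation}
Here $\partial$ is the differential of the Kato complex of $X_{P'}$, which is a
filtered colimit of complexes $\sC^\bullet(V)$ with $V$ \'etale over $X$. The
map $\rho_{U/X} \colon I_{U/X} \to \pi_1^\ab(U)$ is defined on the summand of
$P$ by $\chi(\rho_{U/X}(\alpha)) = \inv_P\{\alpha,\chi\}$ for
$\chi \in H^1(U)$.

\begin{thm}\label{thm:Kerz}
The map $\rho_{U/X}$ induces a commutative diagram
\[
\xymatrix{
C_{U/X} \ar[r] \ar@{->>}[d] & \pi_1^\ab(U) \ar@{->>}[d] \\
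C(X,D) \ar[r] & \pi_1^\adiv(X,D),}
\]
whose bottom arrow is continuous and has dense image.
\end{thm}
\begin{proof}
Let $\chi \in H^1(U)$, and consider a relation (a). If $p_{s-1} \in U$, then
$\inv_{P'}\{\partial\alpha,\chi\} = \inv_P\{\alpha,\chi\}$ by (R2), the
projection formula and \eqref{eqn:Inv}. So $\chi \circ \rho_{U/X}$ takes the
value $\sum_P \inv_P\{\alpha,\chi\}$ on the relation. For $s = 1$ this is
$\tr(\partial\{\alpha,\chi\})$, which vanishes by Lemma~\ref{lem:Trace}. For
$s \ge 2$, two applications of \eqref{eqn:Inv} turn it into
$\inv_R(\partial\partial\{\alpha,\chi\})$, computed in the Kato complex of
$X_R$. This vanishes too.

Now let $\chi \in \Fil_D H^1(U)$. A symbol $\alpha$ occurring in (b) comes from
a section of $\sK^M_{d,(X,D)}$ over some \'etale $X$-scheme. So
$\partial\{\alpha,\chi\} = 0$ by Lemma~\ref{lem:Chain}, and
$\inv_P\{\alpha,\chi\} = 0$ by \eqref{eqn:Inv}. With \eqref{eqn:Dual}, this
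gives the diagram. The bottom arrow has discrete source, and its image contains
$\Frob_x$ for every closed point $x \in U$. It is therefore continuous with
dense image.
\end{proof}

\end{document}
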